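# A SHORT PROOF OF FRACTIONAL ISOPERIMETRIC INEQUALITIES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of Bridson's theorem that infinitely many non-integers $r>2$ occur as exponents of Dehn functions of finitely presented groups. The proof realizes $r=2\log_m p$ for all integers $2\le m\le p$, and hence every rational $r\ge 2$. It uses only the embedding theorem and Britton's Lemma for HNN extensions.

**Introduction.**

The Dehn function of a finitely presented group records how many relators may be needed to reduce a word of length $n$ that represents the identity. Bridson [B] showed that it can grow like a fractional power of $n$. His examples are amalgams of nilpotent groups, and their exponents are rational. Sapir, Birget and Rips [SBR] obtained a very large class of exponents $r\geq 4$ by simulating Turing machines. The snowflake groups of Brady and Bridson [BB] give a dense set of exponents in $[2,\infty)$, and those of Brady, Bridson, Forester and Shankar [BBFS] give all rational exponents in this range.

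We shall prove Bridson's theorem from scratch, in a form that includes all of his exponents.

**Theorem A.** *For all integers $2\le m\le p$ there is a finitely presented group with Dehn function $\simeq n^r$, where $r=2\log_m p$. In particular, infinitely many non-integers $r>2$ occur as exponents, and so does every rational $r\ge2$.*

The groups are snowflake groups. They are the groups of [BBFS] attached to the $1\times1$ matrix $(m)$, except that the vertex group is $\mathbb Z^m$, as in the informal outline of that paper. For $m=2$ they are exactly the groups of [BBFS].

The simplest earlier proofs that we know are those of [BB] and [BBFS]. They determine the distortion of the edge groups by studying geodesics or quasi-geodesics, feed this into an inductive estimate of area, and obtain the lower bound from embedded diagrams in an aspherical complex. Each of these stages is replaced here by a few lines of calculation.

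(i) The weight $\sum_i|v_i|^{1/\alpha}$ on $\mathbb Z^m$, where $\alpha=\log_mp$, is subadditive and is *preserved exactly* by the stable letters. This bounds the distortion, with no information about geodesics.

(ii) One normal form on $\mathbb Z^m$ suits all of the edge groups at once. The induction on area then reduces to the identity $a^2+2ab+b^2=(a+b)^2$.

(iii) The lower bound is the value of one commutator in a central extension. Neither diagrams nor asphericity are needed.

The second theorem of [B] comes at no extra cost.

**Theorem B.** *Every positive rational $s$ is the exponent of the distortion of a finitely presented subgroup in a finitely presented group.*

The snowflake words of Section 3, and the plan of estimating distortion and then area by induction on word length, come from [BB] and [BBFS]. Bounding area from below by means of a central extension is a standard method; see [BMS]. Bridson and Riley [BR] have recently used central extensions of snowflake groups and their relatives to study conjugator length. What we have not found elsewhere is the use of (i) and (ii), and the resulting short proof. We do not treat the particular groups of [B], nor isodiametric functions.

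**Section 1: Definitions.**

Fix a finite presentation. Words need not be reduced, $|w|$ denotes the length of $w$, and $[a,b]=aba^{-1}b^{-1}$. A word $w$ is *null-homotopic* if it represents $1$. In that case $\mathrm{Area}(w)$ is the least number of factors in a product of conjugates of relators and their inverses that is freely equal to $w$. The *Dehn function* is
$$f(n)=\max\{\mathrm{Area}(w)\mid w\text{ null-homotopic},\ |w|\le n\}.$$
We write $g\preceq h$ if $g(n)\le Ch(Cn+C)$ for some positive integer $C$ and all $n\ge1$, and $g\simeq h$ if $g\preceq h\preceq g$.

If the words $u$ and $u'$ represent the same element, the *cost* of converting $u$ to $u'$ is $A(u,u')=\mathrm{Area}(u'u^{-1})$. It is immediate from the definition that $A$ is symmetric, that it vanishes on freely equal words, and that
$$A(u,u'')\le A(u,u')+A(u',u''),\qquad A(aub,\,au'b)=A(u,u').\tag{1.1}$$
Thus we may convert subwords one after another and add up the costs.

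The following classical theorem [LS, IV.2] is the only result that we quote.

**1.2 Theorem (Higman–Neumann–Neumann, Britton).** *Let $V$ be a group, let $\phi_i:C_i\to D_i$ be isomorphisms between subgroups of $V$, and let*
$$G=\langle V,s_1,\dots,s_m\mid s_igs_i^{-1}=\phi_i(g)\ \text{ for } g\in C_i,\ 1\le i\le m\rangle .$$

(1) *The natural map $V\to G$ is injective.*

(2) *If a word represents an element of $V$ and involves some $s_j^{\pm1}$, then it contains a pinch. This means a subword $s_ius_i^{-1}$ or $s_i^{-1}us_i$, where $u$ is a word in the generators of $V$ representing an element of $C_i$ or $D_i$ respectively.*

**Section 2: The groups $G(m,p)$.**

Fix integers $2\le m\le p$ and put $\alpha=\log_mp$. Then $\alpha\ge1$ and $m^\alpha=p$. Let $c$ denote the word $x_1x_2\cdots x_m$.

**2.1 Presentation of $G=G(m,p)$.**
$$\langle\, x_1,\dots,x_m,\ s_1,\dots,s_m\ \mid\ [x_i,x_j]\ \ (i<j),\quad s_i\,c\,s_i^{-1}x_i^{-p}\ \ (1\le i\le m)\,\rangle .$$

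This is an HNN extension of $V=\langle x_1,\dots,x_m\rangle\cong\mathbb Z^m$, in which $s_i$ conjugates $\langle c\rangle$ to $\langle x_i^p\rangle$. Areas and costs will always refer to this presentation. In Sections 3 and 4 we shall prove:

**2.2 Theorem.** *For all $n\ge12$, the Dehn function of (2.1) satisfies*
$$\Big(\frac{n}{12m}\Big)^{2\alpha}\le f(n)\le n^{2\alpha}.$$

We shall use Britton's Lemma in the following form.

**2.3 Lemma.** *If a word $w$ represents an element of $V$, then one of the following holds:*

(a) *$w$ is empty or is a single letter $x_i^{\pm1}$;*

(b) *$w=w_1w_2$, where $w_1$ and $w_2$ are non-empty words representing elements of $V$;*

(c) *$w=s_ius_i^{-1}$ with $u$ representing a power of $c$, or $w=s_i^{-1}us_i$ with $u$ representing a power of $x_i^p$.*

*Proof.* If $w$ is empty or begins with some $x_i^{\pm1}$, then (a) or (b) holds. Suppose that $w$ begins with $s_i^{\epsilon}$, where $\epsilon=\pm1$. By 1.2(2), we can remove all of the stable letters from $w$ by repeatedly replacing a pinch with a word in the $x_j$ that represents the same element.

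At some stage the first letter is removed, together with a later letter $s_i^{-\epsilon}$. Each earlier replacement took place either between these two letters or to the right of both. Hence $w=s_i^\epsilon us_i^{-\epsilon}w'$, with $u$ as in (c). If $w'$ is empty then (c) holds, and otherwise (b) holds. $\square$

**Section 3: Lower bounds.**

**3.1 Proposition.** *For all $n\ge12$ we have $f(n)\ge(n/12m)^{2\alpha}$.*

We first construct a central extension that detects area. In the integer Heisenberg group
$$H=\langle x_1,x_2,z\mid [x_1,x_2]=z,\ z\text{ central}\rangle,$$
the element $z$ has infinite order, and $[x_1^M,x_2^M]=z^{M^2}$ for all $M$. Let $\tilde V=H\times\mathbb Z^{m-2}$, where the second factor has basis $x_3,\dots,x_m$.

The elements $c$ and $x_i^p$ have infinite order in $\tilde V/\langle z\rangle\cong\mathbb Z^m$. So each of the pairs $(c,z)$ and $(x_i^p,z)$ is a basis for a copy of $\mathbb Z^2$ in $\tilde V$, and we can form the HNN extension
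$$\tilde G=\langle \tilde V,s_1,\dots,s_m\mid s_ics_i^{-1}=x_i^p,\ \ s_izs_i^{-1}=z\ \ (1\le i\le m)\rangle .$$
Here $z$ is central, and it has infinite order by 1.2(1). Any word in the generators of $G$ can be evaluated in $\tilde G$.

**3.2 Lemma.** *If $w$ is null-homotopic in $G$, then $w=z^k$ in $\tilde G$ for a unique integer $k$, and $|k|\le\mathrm{Area}(w)$.*

*Proof.* Each relator of (2.1) evaluates to $1$ or $z$ in $\tilde G$. As $z$ is central, each conjugate of a relator or its inverse evaluates to $1$ or $z^{\pm1}$. Now multiply $\mathrm{Area}(w)$ such conjugates together. The integer $k$ is unique because $z$ has infinite order. $\square$

**Proof of Proposition 3.1.** Define the *snowflake words* by
$$X_{i,0}=x_i,\qquad X_{i,k+1}=s_i\,X_{1,k}X_{2,k}\cdots X_{m,k}\,s_i^{-1}.$$
If $X_{j,k}$ represents $x_j^{p^k}$ in $G$ for every $j$, then $X_{i,k+1}$ represents $s_ic^{p^k}s_i^{-1}=x_i^{p^{k+1}}$. The common length $\ell_k$ of the words $X_{i,k}$ satisfies $\ell_0=1$ and $\ell_{k+1}+2=m\ell_k+4\le m(\ell_k+2)$. So, by induction,
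$$X_{i,k}=x_i^{p^k}\ \text{ in }G,\qquad |X_{i,k}|\le3m^k.\tag{3.3}$$

Therefore $W_k=[X_{1,k},X_{2,k}]$ is null-homotopic and has length at most $12m^k$. By (3.2), the values of $X_{i,k}$ and $x_i^{p^k}$ in $\tilde G$ differ by a power of $z$. Central factors do not affect a commutator, so
$$W_k=[x_1^{p^k},x_2^{p^k}]=z^{p^{2k}}\quad\text{in }\tilde G .$$
A second application of (3.2) gives $\mathrm{Area}(W_k)\ge p^{2k}=(m^k)^{2\alpha}$. Given $n\ge12$, choose $k$ with $12m^k\le n<12m^{k+1}$. Then $f(n)\ge(m^k)^{2\alpha}\ge(n/12m)^{2\alpha}$. $\square$

**Section 4: Upper bounds.**

Because $\alpha\ge1$, for all $a,b\ge0$ we have
$$a^\alpha+b^\alpha\le(a+b)^\alpha\qquad\text{and}\qquad(a+b)^{1/\alpha}\le a^{1/\alpha}+b^{1/\alpha}.\tag{4.1}$$
For $v=x_1^{v_1}\cdots x_m^{v_m}\in V$ we write $\|v\|=\sum_i|v_i|$.

**Step 1:** *Bounding the distortion of $V$.*

**4.2 Lemma.** *If the word $w$ represents $v\in V$, then $\|v\|\le|w|^\alpha$.*

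*Proof.* Define the *weight* of $v$ to be $L(v)=\sum_i|v_i|^{1/\alpha}$. By (4.1) we have $L(vv')\le L(v)+L(v')$ and $\|v\|\le L(v)^\alpha$. Since $p^{1/\alpha}=m$, we also have
$$L(x_i^{pk})=m|k|^{1/\alpha}=L(c^k)\qquad\text{for all }k\in\mathbb Z .$$

It suffices to show that $L(v)\le|w|$, which we do by induction on $|w|$, using (2.3). Case (a) is clear, and case (b) follows from subadditivity. In case (c), the displayed equality shows that $w$ and the shorter word $u$ represent elements of the same weight. $\square$

**Step 2:** *A normal form for $V$.*

Consider the infinite unreduced word $cc^{-1}cc^{-1}\cdots$, where $c^{-1}$ is spelt $x_m^{-1}\cdots x_1^{-1}$. Given $v\in V$, mark for each $i$ the first $|v_i|$ occurrences of the letter $x_i$ if $v_i\ge0$, and of the letter $x_i^{-1}$ if $v_i<0$. Let $N(v)$ be the word formed by the marked letters, in order. For example, $N(x_1^3x_2^2)=x_1x_2x_1x_2x_1$.

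Three properties can be read off from the definition.

(N1) $N(v)$ represents $v$ and has length $\|v\|$.

(N2) For all $k\in\mathbb Z$, the words $N(c^k)$ and $N(x_i^k)$ are, letter for letter, $c^k$ and $x_i^k$.

(N3) If $x=x_i^{\pm1}$, then $N(vx)$ is obtained from $N(v)$ by inserting one letter $x$ or deleting one letter $x^{-1}$.

**4.3 Lemma.** *For all $v,v'\in V$ we have $A\big(N(v)N(v'),\,N(vv')\big)\le2\|v\|\,\|v'\|$.*

*Proof.* Let $g\in V$ and $x=x_i^{\pm1}$. By (N3), we can convert either $N(g)x$ or $xN(g)$ to $N(gx)$ by sliding $x$ to the place where it is to be inserted or cancelled. It passes at most $\|g\|$ letters, and passing a letter costs at most $1$. So the conversion costs at most $\|g\|$.

Now use this to absorb the letters of the shorter of $N(v)$ and $N(v')$ into the longer, one at a time. There are $\min\{\|v\|,\|v'\|\}$ letters to absorb. Each costs at most $\|v\|+\|v'\|\le2\max\{\|v\|,\|v'\|\}$. $\square$

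**Step 3:** *Bounding area.*

**4.4 Proposition.** *If a word $w$ of length $n$ represents $v\in V$, then $A(w,N(v))\le n^{2\alpha}$.*

*Proof.* We use induction on $n$ and the three cases of (2.3). In case (a), $w$ is already $N(v)$.

In case (b), let $w_1$ and $w_2$ have lengths $n_1$ and $n_2$ and represent $g_1$ and $g_2$. Convert $w_1$ to $N(g_1)$ and $w_2$ to $N(g_2)$ by induction, and then apply (4.3). By (4.2) we have $\|g_j\|\le n_j^\alpha$, so by (4.1) the total cost is at most
$$n_1^{2\alpha}+n_2^{2\alpha}+2n_1^\alpha n_2^\alpha=(n_1^\alpha+n_2^\alpha)^2\le n^{2\alpha}.$$

In case (c), write $w=s_i^\epsilon us_i^{-\epsilon}$, let $g$ be the element represented by $u$, and put $t=(n-2)^\alpha$. For some integer $k$, one of $g$ and $v$ is $c^k$ and the other is $x_i^{pk}$. By (4.2) we have $|k|\le\|g\|\le t$.

By induction we can convert $u$ to $N(g)$ at a cost of at most $t^2$. By (N2), it remains to convert $s_ic^ks_i^{-1}$ to $x_i^{pk}$, or $s_i^{-1}x_i^{pk}s_i$ to $c^k$. Either takes $|k|$ applications of the relation $s_ics_i^{-1}=x_i^p$. So, by (4.1), the total cost is at most
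$$t^2+t\le(t+1)^2\le n^{2\alpha}.\qquad\square$$

Since $N(1)$ is the empty word, the case $v=1$ says that $f(n)\le n^{2\alpha}$. Together with (3.1), this proves Theorem 2.2.

**Section 5: The proofs of Theorems A and B.**

**Proof of Theorem A.** By (2.2), the Dehn function of $G(m,p)$ is $\simeq n^{2\log_mp}$.

Take $m=2$. The exponent $2\log_2p$ is an integer only if $p^2$, and hence $p$, is a power of $2$. So $p=3,5,6,7,9,\dots$ give infinitely many distinct non-integer exponents greater than $2$.

Given a rational number $r=a/b\ge2$, with $a$ and $b$ positive integers, take $m=4^b$ and $p=2^a$. Then $2\le m\le p$ and $2\log_mp=r$. $\square$

We normalize distortion as in [B]. Thus the distortion of $V$ in $G$ is the $\simeq$ class of
$$\delta(n)=\frac1n\max\{\|v\|\ \mid\ v\in V\text{ is represented by a word of length at most }n\text{ in }G\}.$$

**Proof of Theorem B.** By (4.2) we have $n\delta(n)\le n^\alpha$. For $n\ge3$, choose $k$ with $3m^k\le n<3m^{k+1}$. Then (3.3) gives $n\delta(n)\ge p^k\ge(n/3m)^\alpha$. Hence $\delta(n)\simeq n^{\alpha-1}$.

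Write $s+1=a/b$ with positive integers $a>b$, and take $m=2^b$ and $p=2^a$. Then $\alpha-1=s$, so $\mathbb Z^m\subset G(m,p)$ has distortion $\simeq n^s$. $\square$
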